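\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\QP}{\mathrm{DTIME}(n^{O(\log n)})}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\lw}{{\triangleleft}}
\newcommand{\st}{{\triangleright}}

\begin{document}

\title{Finite-valued logics of intermediate complexity}
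\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-valued logic is the consequence relation of a finite logical
matrix. In 2009 Beyersdorff, Meier, Thomas and Vollmer proved that every
two-valued logic is either decidable in polynomial time or coNP-complete.
For constraint satisfaction problems, the analogous two-valued dichotomy is
known to extend to all finite domains. In this paper we show that for logics
it does not, unless $\NP\subseteq\QP$. We construct a twelve-valued matrix
with three connectives whose logic is in $\Pt$ iff $\NP\subseteq\QP$, and is
coNP-complete iff $\Pt=\NP$. Then we turn to finite non-deterministic
matrices, and show that their logics realize every non-trivial
polynomial-time many-one degree in $\coNP$. For them the dichotomy is
therefore equivalent to $\Pt=\NP$, and so is the decidability of
tractability.
\end{abstract}

\maketitle

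\section*{Introduction}

A {\em finite matrix} consists of finitely many truth values, some of which
are designated, and a truth table for each of finitely many connectives. A
formula $\varphi$ follows from a set of formulas $\Gamma$ in the logic of the
matrix if $\varphi$ is designated under every valuation which designates all
members of $\Gamma$. Classical logic and its fragments, the logics of Kleene
and Belnap, and the finite-valued logics of {\L}ukasiewicz are all defined
in this way. For each finite matrix, deciding whether $\varphi$ follows from
a finite $\Gamma$ is a problem in $\coNP$. Its exact complexity depends on
the matrix. For instance, it is coNP-complete for classical conjunction and
disjunction, while for classical equivalence and negation it is solved by
Gaussian elimination.

The systematic study of this dependence goes back to Lewis (\cite{Lew}), who
classified the satisfiability problem for all finite sets of two-valued
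connectives. In \cite{BMTV} the same was done for consequence. It turned out
that there is a {\em dichotomy}: each two-valued logic is in $\Pt$ or is
coNP-complete. By Ladner's theorem (\cite{Lad}), the class $\coNP$ as a whole
has no such dichotomy unless $\Pt=\NP$. For constraint satisfaction, the
two-valued dichotomy of \cite{Sch} was conjectured in \cite{FV} to hold over
all finite domains, and this was proved in \cite{Bul,Zhu}. Since premises are
constraints on a valuation, it is natural to ask whether the dichotomy of
\cite{BMTV} also holds for all finite matrices. We know of no previous answer
to this question.

The closest negative results concern a {\em single} equation over a finite
algebra. In \cite{IKK,Kom} this problem was shown to have intermediate
complexity for certain algebras, under the Exponential Time Hypothesis and a
conjecture on modular circuits (see also \cite{Wei} for lower bounds for
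groups). Such results do not carry over to consequence, because premises can
express {\em systems} of equations. Thus by \cite{GR} every finite
non-abelian group, with constants for its elements and with the identity
designated, has a coNP-complete logic. The general obstacle is that every
formula which can serve as a conclusion can also serve, any number of times,
as a premise.

In this paper we answer the question negatively, assuming that
$\NP\not\subseteq\QP$.\footnote{Some assumption is unavoidable, since the
dichotomy is trivially true if $\Pt=\NP$. Ours follows from the Exponential
Time Hypothesis.} We define a matrix in which premises can express arbitrary
instances of an NP-complete problem, but only on the variables of the
conclusion. A conclusion with $k$ variables gives rise to such an instance
only if it has $k^{\Omega(\log k)}$ subformulas. Smaller conclusions are
refuted by valuations of a second kind, which are easy to search through,
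and any premise which excludes one of these valuations also destroys the
hard instance. Then we consider the non-deterministic matrices of \cite{AL},
for which the assumption $\Pt\neq\NP$ turns out to suffice.

\section{Preliminaries}

In what follows, $L$ is a propositional language with finitely many
connectives. We use $p,q,r$ for propositional variables, and call a formula
{\em compound} if it is not a variable. $\Var[\psi]$ is the set of variables
of $\psi$. Logarithms are to base $2$.

\begin{defi}{\bf (Matrices and Nmatrices, \cite{AL})}
A {\em finite Nmatrix} $\M$ for $L$ consists of a finite set $\V$ of truth
values, a non-empty proper subset $\D\subset\V$ of {\em designated} values,
and, for every $n$-ary connective $\diamond$, a function $\tilde\diamond$
from $\V^n$ to the non-empty subsets of $\V$. It is a {\em matrix} if all
these subsets are singletons, which we then identify with their elements.
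A {\em valuation} is a function $v$ from formulas to $\V$ such that always
\[v[\diamond(\psi_1,\dots,\psi_n)]\in
\tilde\diamond[v[\psi_1],\dots,v[\psi_n]].\]
It is a {\em countermodel} of $\tup{\Gamma,\varphi}$ if
$v[\Gamma]\subseteq\D$ and $v[\varphi]\notin\D$. We write
$\Gamma\vdash_\M\varphi$ if there is no countermodel. $\Cons(\M)$ is the
problem of deciding, given $\varphi$ and a finite $\Gamma$, whether
$\Gamma\vdash_\M\varphi$.
\end{defi}

A function which obeys the tables on a set of formulas closed under
subformulas can be extended, formula by formula, to a valuation. Hence
$\Cons(\M)\in\coNP$ for every finite Nmatrix (see \cite{BLZ,CFM}).

Formulas can be given as strings, or as directed acyclic graphs in which
subformulas are shared. Our results hold for both representations: all
reductions {\em from} $\Cons(\M)$ below accept graphs, and all reductions
{\em to} $\Cons(\M)$ produce strings. Two problems are {\em equivalent} if
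each has a polynomial-time many-one reduction to the other. When a reduction
has itself determined the answer, it outputs a fixed instance with that
answer.

\begin{defi}
A {\em triple system} on $k\geq2$ points is a set
$H\subseteq\{1,\dots,k\}^3$, given as a table of $k^3$ bits. A colouring of
the points with two colours is {\em proper} if no triple of $H$ is
monochromatic. Let
\[\pi[k]=2^{\lceil\log k\rceil^2}.\]
$\Pad$ is the set of all pairs $\tup{H,1^{\pi[k]}}$ such that $H$ is a triple
system on $k$ points which has no proper colouring.
\end{defi}

The existence of a proper colouring is NP-complete (\cite{Sch}). The next
proposition is an instance of the usual padding argument (compare the proof
of Ladner's theorem in \cite{AB}).

\begin{prop}\label{pad}\hfill
\begin{enumerate}[\em(1)]
\item $\Pad\in\Pt$ iff $\NP\subseteq\QP$.
\item $\Pad$ is coNP-hard iff $\Pt=\NP$. This holds for both many-one and
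Turing reductions.
\end{enumerate}
\end{prop}
\noindent{\em Proof.} See Appendix \ref{app}.

\section{Balanced formulas}

In this section we define a class of formulas whose size is necessarily
superpolynomial in the number of their variables. The class is described
entirely by equations between sets of variables. This is what will later
allow a finite matrix to recognize it.

Let $L_0$ be the language with two ternary connectives $\kappa,\nu$ and one
$4$-ary connective $\delta$. The connective $\nu$ plays no role until the
next section.

\begin{defi}{\bf (Regular formulas)}
Every variable is {\em regular}. If $p,q$ are variables and
$\alpha,\beta,\gamma$ are regular, then $\kappa(p,q,\alpha)$ and
$\delta(p,\alpha,\beta,\gamma)$ are regular. The first two arguments of
$\kappa$ and the first argument of $\delta$ are {\em guard positions}. A
compound regular formula is {\em tight} if each of its variables occurs at
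least once in a guard position.
\end{defi}

\begin{defi}\label{sets}
An {\em equation} is a pair of finite sets of variables, written
$U\doteq W$. It is {\em true} if $U=W$. With each regular formula $\psi$ we
associate two sets of variables $S[\psi],R[\psi]$ and a set of equations
$E[\psi]$:
\begin{enumerate}[$\bullet$]
\item If $\psi=p$, then $S[\psi]=\emptyset$, $R[\psi]=\{p\}$ and
$E[\psi]=\emptyset$.
\item If $\psi=\kappa(p,q,\alpha)$, then $S[\psi]=S[\alpha]\cup\{p\}$ and
$R[\psi]=R[\alpha]$. The set $E[\psi]$ consists of the members of $E[\alpha]$
and the equation $R[\alpha]\doteq\{q\}$.
\item If $\psi=\delta(p,\alpha,\beta,\gamma)$, then $S[\psi]=S[\alpha]$ and
$R[\psi]=R[\alpha]\cup\{p\}$. The set $E[\psi]$ consists of the members of
$E[\alpha]\cup E[\beta]\cup E[\gamma]$ and the equations
\[S[\beta]\doteq S[\alpha]\cup\{p\},\qquad
S[\gamma]\doteq S[\alpha]\cup\{p\},\qquad
R[\beta]\cup R[\gamma]\doteq R[\alpha].\]
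\end{enumerate}
Finally, let $E^*[\psi]=E[\psi]\cup\{S[\psi]\doteq\emptyset\}$.
\end{defi}

Intuitively, $S$ holds the variables selected so far, and $R$ holds those
which remain available. At a formula $\delta(p,\alpha,\beta,\gamma)$ we may
either skip $p$ and pass to $\alpha$, or select $p$ and pass to one of
$\beta,\gamma$, which share the remaining variables between them.

\begin{defi}{\bf (Frames)}
A regular formula $\psi$ is {\em balanced} if all equations in $E[\psi]$ are
true. It is a {\em frame} if it is tight and all equations in $E^*[\psi]$ are
true.
\end{defi}

\begin{exas}\hfill
\begin{enumerate}[(1)]
\item $\kappa(p,q,q)$ is balanced, with $S=\{p\}$ and $R=\{q\}$. It is not a
frame, since $S\neq\emptyset$.
\item $\delta(p,q,\kappa(p,q,q),\kappa(p,q,q))$ is a frame, with
$R=\{p,q\}$.
\item $\delta(p,q,q,q)$ is not balanced, because of the equation
$\emptyset\doteq\{p\}$.
\end{enumerate}
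\end{exas}

Note that subformulas of a balanced formula are balanced, and that by an
immediate induction $\Var[\psi]=S[\psi]\cup R[\psi]$ for balanced $\psi$.
The next two propositions show that, up to a polynomial, $\pi[k]$ is the
least size of a frame with $k$ variables.

\begin{prop}\label{upper}
For every set $X$ of $k\geq2$ variables there is a frame $\theta_X$ with
$\Var[\theta_X]=X$. For $X=\{p_1,\dots,p_k\}$ it can be written down as a
string in time polynomial in $\pi[k]$.
\end{prop}
\begin{proof}
For finite sets $U$ and $W\neq\emptyset$ we define a balanced formula
$\theta[U,W]$ with $S=U$ and $R=W$. If $W=\{q\}$, start from $q$ and apply
$\kappa(p,q,\cdot)$ once for each $p\in U$. If $|W|\geq2$, choose $p\in W$,
and write $W\setminus\{p\}=W_1\cup W_2$, where $W_1,W_2$ are non-empty and
have at most $\lfloor|W|/2\rfloor$ elements each. Put
\[\theta[U,W]=\delta\bigl(p,\ \theta[U,W\setminus\{p\}],\
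\theta[U\cup\{p\},W_1],\ \theta[U\cup\{p\},W_2]\bigr).\]
The equations of Definition \ref{sets} are true by construction.

Let $\theta_X=\theta[\emptyset,X]$. Following second arguments from the root,
we meet every variable of $X$ except one, say $q$, as the first argument of
some $\delta$. The third argument of the last of these $\delta$'s has the
form $\kappa(p,q,q)$. So $\theta_X$ is tight, and hence a frame.

Let $\ell[m]$ be the largest number of calls with $|W|=1$ made by the
recursion when it starts from $|W|\leq m$. Then $\ell[1]=1$, and for $m\geq2$
\[\ell[m]\leq 1+2(m-1)\,\ell[\lfloor m/2\rfloor]\leq
2m\,\ell[\lfloor m/2\rfloor].\]
Hence $\ell[k]\leq(2k)^{\log k}\leq k\,\pi[k]$. Each such call writes at most
$3k+1$ symbols, and there are fewer than $\ell[k]$ other calls. Since
$k\leq\pi[k]$, the claim follows.
\end{proof}

\begin{prop}\label{lower}
If a frame has $k\geq2$ variables and $N$ distinct subformulas, then
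$\pi[k]\leq(2N)^{32}$.
\end{prop}
\noindent{\em Proof.} See Appendix \ref{app}.

\section{A twelve-valued matrix}

\subsection{The truth tables}
Our matrix has two groups of truth values, and a connective which receives
arguments from both groups returns an absorbing designated value $\star$.
The first group is used for colouring triple systems. The second is used for
testing the equations of Definition \ref{sets}.

\begin{defi}{\bf (The matrix $\M_0$)}
Let
\[C_0=\{\cv_0,\cv_1\},\quad C=C_0\cup\{\cv\},\qquad
T_0=\{0,1\},\quad T=T_0\cup\{0,1\}^2\cup\{\ev\}.\]
The values in $C_0\cup T_0$ are called {\em basic}. The truth values and the
designated values of $\M_0$ are
\[\V=C\cup T\cup\{\star,\fv\},\qquad
\D=\{\star,\,0,\,1,\,\tup{0,0},\,\tup{0,1}\}.\]
For $a\in T\setminus\{\ev\}$ define two bits $s_a,r_a$ as follows:
$\tup{s_a,r_a}$ is $a$ if $a$ is a pair, and is $\tup{0,a}$ if $a\in T_0$.
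In the following tables the first applicable line is used:
\[\tilde\kappa[x,y,a]=\begin{cases}
\cv & \text{if } x,y\in C_0,\ a\in C\\
\tup{s_a\vee x,\ r_a} & \text{if } x,y\in T_0,\ a\in T\setminus\{\ev\},\
r_a=y\\
\ev & \text{if } x,y\in T_0,\ a\in T\\
\star & \text{otherwise}
\end{cases}\]
\[\tilde\delta[x,a,b,d]=\begin{cases}
\cv & \text{if } x\in C_0,\ a,b,d\in C\\
\tup{s_a,\ r_a\vee x} & \text{if } x\in T_0,\ a,b,d\in T\setminus\{\ev\},\\
 & \quad s_b=s_d=s_a\vee x,\ \ r_b\vee r_d=r_a\\
\ev & \text{if } x\in T_0,\ a,b,d\in T\\
\star & \text{otherwise}
\end{cases}\]
\[\tilde\nu[x,y,z]=\begin{cases}
\fv & \text{if } x=y=z\in C_0\\
\star & \text{otherwise.}
\end{cases}\]
\end{defi}

Note that no value in $C$ is designated, and that $a\in T$ is designated iff
$a\neq\ev$ and $s_a=0$.

\begin{lem}\label{basic}
Let $v$ be a valuation in $\M_0$ and $\psi$ a formula.
\begin{enumerate}[\em(1)]
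\item If $v[p]=\star$ for some $p\in\Var[\psi]$, then $v[\psi]=\star$.
\item Let $K$ be $C$ or $T$. If $v[\psi]\in K$, then $\psi$ is regular, all
its variables have values in $K$, and those which occur in guard positions
have basic values.
\item If $v[\psi]\neq\star$, then $\psi$ is regular or has the form
$\nu(p,q,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because each table returns $\star$ when one of its arguments is
$\star$. For the rest, observe that no table returns a basic value, so only
variables can have basic values.

We prove (2) by induction. It is trivial for a variable. If $\psi$ is
compound and $v[\psi]\in K$, then its main connective is $\kappa$ or
$\delta$. By the tables, its arguments in guard positions have basic values
in $K$, and so are variables. Its other arguments have values in $K$, and the
induction hypothesis applies to them.

For (3), let $\psi$ be compound. If $v[\psi]\in C\cup T$, apply (2).
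Otherwise $v[\psi]=\fv$. Then the main connective is $\nu$ and its arguments
have basic values, so they are variables.
\end{proof}

Next we show that it suffices to consider tight conclusions.

\begin{lem}\label{tight}
Given a finite $\Gamma$ and a compound regular $\varphi$, one can compute in
polynomial time a finite $\Gamma'$ and a tight $\varphi'$, with at least as
many variables as $\varphi$, such that $\Gamma\vdash_{\M_0}\varphi$ iff
$\Gamma'\vdash_{\M_0}\varphi'$.
\end{lem}
\begin{proof}
Let $Y$ be the set of variables of $\varphi$ which occur in no guard position
of $\varphi$. For each $q\in Y$ take three fresh variables $q_1,q_2,q_3$, and
let $\sigma$ be the substitution which replaces each such $q$ by
\[\kappa(q_1,q_2,\kappa(q_1,q_3,q_3)).\]
Put $\Gamma'=\sigma[\Gamma]$ and $\varphi'=\sigma[\varphi]$. Then $\varphi'$
is tight. If $v$ is a countermodel of $\tup{\Gamma',\varphi'}$, then
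$v\circ\sigma$ is a countermodel of $\tup{\Gamma,\varphi}$.

Conversely, let $v$ be a countermodel of $\tup{\Gamma,\varphi}$. Then
$v[\varphi]\in C\cup T$, so by Lemma \ref{basic}(2) all variables in $Y$ have
values in $C\cup T$. For a basic value $x$, let $x^+$ be $\cv$ if $x\in C_0$
and $\tup{0,x}$ if $x\in T_0$. Then $x^+$ is designated iff $x$ is. In the
tables, replacing an argument $x$ by $x^+$ gives $\star$ if the argument is
in a guard position or belongs to $\nu$. In every other position it does not
change the result.

Obtain $v'$ from $v$ by replacing each basic value $x$ of a variable in $Y$
by $x^+$. By induction, $v'[\psi]\in\{v[\psi],\star\}$ for every compound
$\psi$. Moreover, $v'[\varphi]=v[\varphi]$ by the choice of $Y$. So $v'$ is a
countermodel of $\tup{\Gamma,\varphi}$, and for $q\in Y$ the value $v'[q]$ is
$\cv$, $\ev$ or a pair $\tup{x,y}$. The formula $\sigma[q]$ takes these
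values when $q_1,q_2,q_3$ are given, respectively, the values
\[\cv_0,\cv_0,\cv_0;\qquad 0,0,1;\qquad x,y,y.\]
Assigning the fresh variables in this way, we get a countermodel of
$\tup{\Gamma',\varphi'}$.
\end{proof}

\subsection{Colourings and markings}
By Lemma \ref{basic}(2), a valuation which refutes a tight formula gives all
its variables values in $C_0$, or gives all of them values in $T_0$. We now
examine these two kinds of valuations.

\begin{defi}
Let $X$ be a finite set of variables. An {\em $X$-colouring} is a valuation
which maps $X$ into $C_0$ and all other variables to $\star$. For
$Z\subseteq X$, the {\em $X$-marking} $v_Z$ maps $Z$ to $1$, $X\setminus Z$
to $0$, and all other variables to $\star$. We say that $Z$ {\em respects} an
equation $U\doteq W$ if $Z$ meets both of $U,W$ or meets neither. It respects
a set of equations if it respects each of them.
\end{defi}

\begin{lem}\label{eval}
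Let $\psi$ be regular, with $\Var[\psi]\subseteq X$.
\begin{enumerate}[\em(1)]
\item No $X$-colouring designates $\psi$.
\item The $X$-marking $v_Z$ designates $\psi$ iff $Z$ respects $E^*[\psi]$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, the value of $\psi$ under an $X$-colouring is in $C$. This
gives (1).

For (2) we prove the following by induction on $\psi$. If $Z$ does not
respect $E[\psi]$, then $v_Z[\psi]=\ev$. If it does, then $v_Z[\psi]$ is some
$a\in T\setminus\{\ev\}$, where $s_a=1$ iff $Z$ meets $S[\psi]$, and $r_a=1$
iff $Z$ meets $R[\psi]$.

For a variable this is immediate. Let $\psi$ be compound. If an argument has
the value $\ev$, then $v_Z[\psi]=\ev$, and $Z$ fails to respect an equation
of that argument. Otherwise we use the fact that $Z$ meets a union iff it
meets one of its parts. The conditions on bits in the second case of
$\tilde\kappa$ or $\tilde\delta$ then say precisely that $Z$ respects the
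equations added for $\psi$ in Definition \ref{sets}. If they hold, the pair
returned is the required one. If they do not, the value is $\ev$.

So $v_Z[\psi]\in\D$ iff $Z$ respects $E[\psi]$ and does not meet $S[\psi]$.
\end{proof}

\begin{prop}\label{char}
Let $\varphi$ be tight, and let $X=\Var[\varphi]$. Given $\Gamma$, let
$\Gamma_0$ be the set of regular $\psi\in\Gamma$ with
$\Var[\psi]\subseteq X$, and let
\[E_\Gamma=\bigcup_{\psi\in\Gamma_0}E^*[\psi],\qquad
H_\Gamma=\{\tup{p,q,r}\in X^3\mid\nu(p,q,r)\in\Gamma\}.\]
Then $\Gamma\nvdash_{\M_0}\varphi$ iff at least one of the following holds:
\begin{enumerate}[\em(a)]
\item Some $Z\subseteq X$ respects $E_\Gamma$ but does not respect
$E^*[\varphi]$.
\item $\Gamma_0=\emptyset$, and $H_\Gamma$ has a proper colouring.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{basic}(1), a countermodel remains a countermodel when all
variables outside $X$ are given the value $\star$. By Lemma \ref{basic}(2)
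and the tightness of $\varphi$, it then is an $X$-marking or an
$X$-colouring. Under such a valuation, by Lemma \ref{basic}(1) and (3), every
member of $\Gamma$ has the value $\star$, except possibly for the members of
$\Gamma_0$ and the formulas $\nu(p,q,r)$ with $\tup{p,q,r}\in H_\Gamma$.

An $X$-marking $v_Z$ gives the latter formulas the value $\star$ as well. By
Lemma \ref{eval}(2), it is a countermodel iff $Z$ is as in (a). By Lemma
\ref{eval}(1), an $X$-colouring designates neither $\varphi$ nor any member
of $\Gamma_0$. So it is a countermodel iff $\Gamma_0=\emptyset$ and it makes
no triple of $H_\Gamma$ monochromatic.
\end{proof}

This proposition is how we get around the obstacle described in the
introduction. Only members of $\Gamma_0$ can exclude a marking, and a single
member of $\Gamma_0$ excludes all colourings. It remains to check that
premises cannot make the search for a marking hard.

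\begin{lem}\label{horn}
Condition {\em(a)} of Proposition \ref{char} is decidable in polynomial
time.
\end{lem}
\begin{proof}
The sets $S[\psi]$ and $R[\psi]$ are computed bottom-up, and each subformula
contributes at most three equations. So $E_\Gamma$ and $E^*[\varphi]$ can be
listed in polynomial time, also when subformulas are shared. Close both lists
under exchanging the two sides of an equation. Then (a) holds iff for some
$U\doteq W$ in $E^*[\varphi]$ there is a $Z\subseteq X\setminus W$ which
respects $E_\Gamma$ and meets $U$.

Fix $U\doteq W$, and start with $Z=X\setminus W$. As long as $E_\Gamma$
contains an equation $U'\doteq W'$ such that $Z$ meets $U'$ but not $W'$,
replace $Z$ by $Z\setminus U'$. Every subset of $X\setminus W$ which respects
$E_\Gamma$ stays inside $Z$, since at each step it misses $W'$ and therefore
misses $U'$. After at most $|X|$ steps $Z$ respects $E_\Gamma$, so it is the
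largest such subset. It remains to test whether it meets $U$.
\end{proof}

\section{The complexity of finite-valued consequence}

\subsection{Deterministic matrices}
We can now determine the complexity of $\M_0$ exactly.

\begin{thm}\label{equiv}
$\Cons(\M_0)$ is equivalent to $\Pad$.
\end{thm}
\begin{proof}
First we reduce $\Pad$ to $\Cons(\M_0)$. Inputs which are not of the form
$\tup{H,1^{\pi[k]}}$, with $H$ a triple system on $k$ points, are rejected.
Otherwise let $X=\{p_1,\dots,p_k\}$, and output
\[\Gamma=\{\nu(p_i,p_j,p_l)\mid\tup{i,j,l}\in H\},\qquad\varphi=\theta_X.\]
By Proposition \ref{upper} this takes polynomial time. All equations in
$E^*[\varphi]$ are true, so every $Z$ respects them, and condition (a) of
Proposition \ref{char} fails. Also $\Gamma_0=\emptyset$. Hence
$\Gamma\vdash_{\M_0}\varphi$ iff $H$ has no proper colouring.

Next we reduce $\Cons(\M_0)$ to $\Pad$. Given $\tup{\Gamma,\varphi}$, proceed
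as follows.
\begin{enumerate}[(1)]
\item If $\varphi$ has at most three variables, try all of the at most $12^3$
valuations which give every other variable the value $\star$. By Lemma
\ref{basic}(1) this decides the instance.
\item Otherwise $\varphi$ is compound and is not of the form $\nu(p,q,r)$. If
it is not regular, then $\Gamma\vdash_{\M_0}\varphi$ by Lemma \ref{basic}(3).
\item Otherwise, by Lemma \ref{tight} we may assume that $\varphi$ is tight,
with $k\geq4$ variables. Test condition (a) of Proposition \ref{char}, using
Lemma \ref{horn}. If it holds, then $\Gamma\nvdash_{\M_0}\varphi$. If it
fails and $\Gamma_0\neq\emptyset$, then $\Gamma\vdash_{\M_0}\varphi$.
\item In the remaining case, number the variables of $\varphi$ from $1$ to
$k$, and output $\tup{H_\Gamma,1^{\pi[k]}}$.
\end{enumerate}
The last step is correct by Proposition \ref{char}. We must show that its
output has polynomial length. In this step $E_\Gamma=\emptyset$ and (a)
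fails, so every $Z\subseteq X$ respects $E^*[\varphi]$. But a false equation
$U\doteq W$ is not respected by $\{p\}$, where $p$ is any variable belonging
to just one of $U,W$. Hence all equations in $E^*[\varphi]$ are true, and
$\varphi$ is a frame. By Proposition \ref{lower}, $\pi[k]$ is bounded by a
polynomial in the number of distinct subformulas of $\varphi$, and so in the
size of the input.
\end{proof}

Together with Proposition \ref{pad}, this gives our main result.

\begin{thm}\label{main}\hfill
\begin{enumerate}[\em(1)]
\item $\Cons(\M_0)\in\Pt$ iff $\NP\subseteq\QP$.
\item $\Cons(\M_0)$ is coNP-complete iff $\Pt=\NP$. This holds for both
many-one and Turing reductions.
\end{enumerate}
In particular, unless $\NP\subseteq\QP$, there is a finite matrix whose logic
is neither in $\Pt$ nor coNP-complete.\qed
\end{thm}

\noindent{\bf Remark.} The intermediate complexity of $\M_0$ depends on having
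both many premises and only one conclusion. Without premises the problem is
trivial: by Lemmas \ref{basic}(3) and \ref{eval}(1) and the table of $\nu$, a
formula is refutable iff it is regular or has the form $\nu(p,q,r)$. With
several conclusions the problem is coNP-complete. Indeed, the formulas
$\theta_{\{p_i,p_{i+1}\}}$ ($1\leq i<k$) are all undesignated iff
$p_1,\dots,p_k$ all have values in $C_0$. They can therefore replace
$\theta_X$ in the first reduction above, and then no padding is needed.

\subsection{Non-deterministic matrices}
In an Nmatrix, two occurrences of one formula must have the same value, while
two different formulas may receive independent values. So a valuation can
certify that two subformulas are different, and this suffices to detect every
defect in a proposed table of a computation. Using freely chosen labels to
verify a grid is the method by which Lutz and Wolter (\cite{LW}) refuted a
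dichotomy for the description logic $\mathcal{ALCF}$. The same feature of
shared subterms lies behind the hardness and undecidability results of
\cite{ANR,CFM}. In our setting it gives the following.

\begin{thm}\label{nmat}
For every $B\subseteq\{0,1\}^*$ in $\coNP$, other than $\emptyset$ and
$\{0,1\}^*$, there is a finite Nmatrix $\M_B$ such that $\Cons(\M_B)$ is
equivalent to $B$. It can be computed from a verifier for the complement of
$B$ and a polynomial bound on its running time.
\end{thm}
\noindent{\em Proof.} See Appendix \ref{app}.

\begin{cor}
The following are equivalent:
\begin{enumerate}[\em(1)]
\item $\Pt=\NP$.
\item For every finite Nmatrix $\M$, $\Cons(\M)$ is in $\Pt$ or is
coNP-complete.
\item It is decidable, given a finite Nmatrix $\M$, whether
$\Cons(\M)\in\Pt$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds, then every $\Cons(\M)$ is in $\Pt$, so (2) and (3) hold. Now
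suppose that $\Pt\neq\NP$. By \cite{Lad}, some $B\in\coNP$ is neither in
$\Pt$ nor coNP-complete, and then $\M_B$ refutes (2).

To refute (3), fix a coNP-complete set $B$ and a word $w_0\in B$. For a
Turing machine $e$, let $B_e$ consist of $w_0$ and of all $w\in B$ such that
$e$, started on the empty tape, does not halt within $|w|$ steps. If $e$
halts, then $B_e$ is finite. Otherwise $B_e=B$. The Nmatrix $\M_{B_e}$ is
computable from $e$, and $\Cons(\M_{B_e})\in\Pt$ iff $e$ halts.
\end{proof}

\section{Summary and further research}

We have shown that the dichotomy between $\Pt$ and coNP-completeness, which
holds for two-valued logics, fails for finite-valued logics unless
$\NP\subseteq\QP$. The logic of the matrix $\M_0$ is equivalent to a
coNP-complete problem padded to length $k^{\Theta(\log k)}$, whether or not
subformulas are shared. For finite Nmatrices we have shown that the dichotomy
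fails, and tractability is undecidable, unless $\Pt=\NP$.

Several questions remain. We have not shown that $\Pt\neq\NP$ alone yields a
{\em deterministic} matrix of intermediate complexity. The proof of Theorem
\ref{nmat} does not adapt directly, since in a matrix the value of a compound
formula cannot be chosen. We have also not tried to minimize the number of
truth values, and the three-valued case is open. Finally, our argument
depends on the fact that no premise can exclude a marking and retain a
colouring. It would be interesting to know whether the dichotomy is restored
for matrices in which every truth value is named by a constant.

\appendix
\section{Proofs of selected propositions}\label{app}

\noindent{\bf Proof of Proposition \ref{pad}:}
(1) If $\Pad\in\Pt$, then colourability of triple systems is decidable in
time $\pi[k]^{O(1)}=k^{O(\log k)}$. This problem is NP-complete, and $\QP$ is
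closed under polynomial-time reductions, so $\NP\subseteq\QP$. Conversely, if
$\NP\subseteq\QP$, then colourability is decidable in time
$(k^3)^{O(\log k)}=\pi[k]^{O(1)}$. Hence $\Pad\in\Pt$.

(2) If $\Pt=\NP$, then every problem with both a positive and a negative
instance is coNP-hard. Conversely, suppose that colourability of systems on
$k$ points is decidable in time $k^c$ with an oracle for $\Pad$. A
well-formed query about a system on $k'$ points satisfies
$2^{(\log k')^2}\leq k^c$. So $k'\leq\sqrt k$ as soon as $\log k\geq4c$.
Answer such queries recursively, and use exhaustive search when $\log k<4c$.
Let $\tau[k]$ be the resulting worst-case time for at most $k$ points. For
some constant $c'$ and all large $k$ we have
$\tau[k]\leq k^{c'}\,\tau[\lfloor\sqrt k\rfloor]$. Hence
$\tau[k]=O(k^{c'(1+1/2+1/4+\cdots)})=O(k^{2c'})$, and $\Pt=\NP$.\qed
\medskip

\noindent{\bf Proof of Proposition \ref{lower}:}
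We shall count the different sets $S[\beta]$, where $\beta$ ranges over the
subformulas of the frame. For this we need the following lemma.

\begin{lem}\label{step}
Let $\alpha$ be balanced, and let $m=|R[\alpha]|$. There are at least
$\lfloor m/2\rfloor$ variables $p$ for which $\alpha$ has a subformula
$\beta$ with $S[\beta]=S[\alpha]\cup\{p\}$ and $|R[\beta]|\geq m/4$.
\end{lem}
\begin{proof}
Write $\alpha_0=\alpha$ and
$\alpha_i=\delta(p_i,\alpha_{i+1},\beta_i,\gamma_i)$ for $i<n$, where
$\alpha_n$ is a variable or has $\kappa$ as its main connective. Since
$\alpha_n$ is balanced, $|R[\alpha_n]|=1$. For all $i<n$ we have
$S[\alpha_{i+1}]=S[\alpha]$ and $R[\alpha_i]=R[\alpha_{i+1}]\cup\{p_i\}$.

There are $\lfloor m/2\rfloor$ integers $j$ with $m/2\leq j<m$. For each of
them there is an $i$ with $|R[\alpha_{i+1}]|=j$ and $|R[\alpha_i]|=j+1$. The
variables $p_i$ so obtained are distinct, since such a $p_i$ is not in
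$R[\alpha_{i+1}]$, while every $p_{i'}$ with $i'>i$ is. For each of these $i$
we have $R[\beta_i]\cup R[\gamma_i]=R[\alpha_{i+1}]$, so one of
$R[\beta_i],R[\gamma_i]$ has at least $j/2\geq m/4$ elements. Finally,
$S[\beta_i]=S[\gamma_i]=S[\alpha]\cup\{p_i\}$.
\end{proof}

Let $\varphi$ be a frame with $k$ variables and $N$ distinct subformulas, and
let $d=\lfloor(\log k)/4\rfloor$. For $0\leq j\leq d$ put
\[\F_j=\{S[\beta]\mid\beta\text{ is a subformula of }\varphi,\
|S[\beta]|=j,\ |R[\beta]|\geq k/4^j\}.\]
Since $S[\varphi]=\emptyset$ and $R[\varphi]=\Var[\varphi]$, we have
$\F_0=\{\emptyset\}$.

Let $j<d$. Then $k/4^j\geq16^d/4^{d-1}=4^{d+1}$. By Lemma \ref{step}, each
member of $\F_j$ is contained in at least $2\cdot4^d-j\geq4^d$ members of
$\F_{j+1}$. Each member of $\F_{j+1}$ contains at most $j+1\leq2^d$ members
of $\F_j$. Therefore $|\F_{j+1}|\geq2^d|\F_j|$, and
$N\geq|\F_d|\geq2^{d^2}$. As $\lceil\log k\rceil\leq4d+4$, we obtain
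\[\pi[k]\leq2^{16(d+1)^2}\leq2^{32d^2+32}\leq(2N)^{32},\]
as required.\qed
\medskip

\noindent{\bf Proof of Theorem \ref{nmat}:}
Let $A\in\NP$ be the complement of $B$. Fix a deterministic Turing machine
$G$ with one tape, infinite to the right and divided into two tracks. On
input $w$ the first track holds $\st w\#\#\cdots$, the second holds arbitrary
bits, and the head starts on $\st$. We may assume the following:
\begin{enumerate}[$\bullet$]
\item $G$ halts after at least one and at most polynomially many steps.
\item $w\in A$ iff $G$ accepts for some contents of the second track.
\item The halting time and the movements of the head depend only on $|w|$.
\end{enumerate}
The last property is obtained by the standard, effective, oblivious
simulation (see \cite[Chapter 1]{AB}).

Let $Q$ be the finite set of possible {\em contents} of a cell: a tape
symbol, together with the state of $G$ if the head is on the cell. Let
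$F:Q^3\to Q$ give the next contents of a cell from the present contents of
its left neighbour, itself and its right neighbour. A neighbour affects the
result only if it carries the head, and halting configurations are left
unchanged. On triples with several heads $F$ is arbitrary. Fix some
$\square\in Q$ without a head.

\medskip\noindent{\em The language.}
There is a constant $\varepsilon$, a unary connective for each of the
{\em letters} $\lw,\st,0,1,\#$, and connectives $\mathsf c,\mathsf r,\mathsf t$
of arities $2,7,4$. We omit parentheses after letters, and identify a word
$u$ with the formula $u\varepsilon$. The following finitely many formulas
are called {\em patterns}. Here $a,b,d$ range over letters, and $x,y,z_i$ are
distinct variables, except where stated otherwise.
\begin{enumerate}[(i)]
\item $\varepsilon$, $\#\varepsilon$, and $abx$, where $ab$ is $\lw\st$ or
$\#\#$, or else $a\in\{\st,0,1\}$ and $b\in\{0,1,\#\}$.
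\item $\mathsf c(\xi,\eta)$, where $\xi$ is $\varepsilon$ or $ax$, and $\eta$
is $\varepsilon$ or $by$.
\item $\mathsf r(abx,\,dy,\,\mathsf c(abx,y),\,\mathsf c(bx,y),\,
\mathsf c(x,y),\,\mathsf c(bx,dy),\,\zeta)$, where either
$\zeta=\mathsf r(bx,dy,z_1,\dots,z_5)$, or both $x$ and $\zeta$ are
$\varepsilon$.
\item $\mathsf t(\lw x,\,dy,\,\mathsf r(\lw x,dy,z_1,\dots,z_5),\,\zeta)$,
where either $\zeta=\mathsf t(\lw x,y,z_6,z_7)$, or both $y$ and $\zeta$ are
$\varepsilon$.
\end{enumerate}
A formula is {\em correct} if each of its subformulas is a substitution
instance of a pattern. Correctness is decidable in polynomial time, and
correct formulas contain no variables.

By induction, a correct formula with main connective $\mathsf r$ or
$\mathsf t$ is determined by its first two arguments, which are words $u,h$.
Denote it by $\mathit{Row}[u,h]$ or $\mathit{Tab}[u,h]$ respectively. Then
$\mathit{Row}[u,h]$ contains $\mathit{Row}[u',h]$ for each suffix $u'$ of $u$
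of length at least two, and $\mathit{Tab}[u,h]$ contains
$\mathit{Row}[u,h']$ for each non-empty suffix $h'$ of $h$. In
$\mathit{Tab}[u,h]$ the word $u$ has the form $\lw\st w\#^j$, with
$w\in\{0,1\}^*$ and $j\geq1$. Conversely, $\mathit{Tab}[u,\#^i]$ exists for
every such $u$ and every $i\geq1$, and its length as a string is polynomial
in $|u|+i$. The formula $\mathsf c(u',h')$ will stand for the cell at which
the suffix $u'$ begins, at time $|h'|$.

\medskip\noindent{\em The Nmatrix.}
No pattern has a node at depth greater than $4$, where the root has depth
$0$. Let $K=1+7+\dots+7^4$. A {\em tagged top} is the part of depth at most
$4$ of the syntax tree of a variable-free formula, with a {\em tag} from
$\{1,\dots,K\}$ attached to each node. It {\em matches} a pattern if it has
the connectives of the pattern at the corresponding nodes, and has equal tags
at any two nodes where the pattern has the same variable. The tag of the root
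is irrelevant to this.

The truth values of $\M_B$ are two {\em alarms} $\av,\fv$, and all pairs of a
tagged top and a {\em label}. A label is a member of $Q$, or one of the three
{\em statuses} $\mathit{ok}<\mathit{acc}<\mathit{bad}$. Only $\fv$ is
undesignated.

The entry of the table of a connective $\diamond$ is $\{\av,\fv\}$ if some
argument is an alarm. Otherwise, put the tagged tops of the arguments under a
root $\diamond$, and cut the tree at depth $4$. If the result matches no
pattern, the entry is again $\{\av,\fv\}$. If it does match one, the entry
consists of all pairs of this tree, with any tag at the root, and a label
allowed by the following rules.
\begin{enumerate}[$\bullet$]
\item For $\varepsilon$ and for letters the label is $\mathit{ok}$.
\item For $\mathsf c$ the label is $\square$ if the first argument is
$\varepsilon$ or begins with $\lw$. Otherwise let $a$ be its first letter. If
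the second argument is $\varepsilon$, the label is either of the two possible
initial contents of a cell holding $a$. (For $a=\st$ these include the head.)
In the remaining case it is any member of $Q$. These cases are read off the
tree.
\item For $\mathsf r$, let $q_1,\dots,q_4$ be the labels of the four
$\mathsf c$-arguments. The local status is $\mathit{bad}$ if
$q_4\neq F[q_1,q_2,q_3]$. Otherwise it is $\mathit{acc}$ if $q_4$ contains
the accepting state, and $\mathit{ok}$ if it does not. The label is the
maximum of the local status and the label of the last argument.
\item For $\mathsf t$ the label is the maximum of the labels of the last two
arguments. However, if this maximum is $\mathit{acc}$, the entry is
$\{\av,\fv\}$ instead.
\end{enumerate}
If a label needed by these rules is of the wrong kind, the entry is
$\{\av,\fv\}$. This never happens inside a correct formula.

Call $\varphi$ {\em refutable} if some valuation gives it the value $\fv$.
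Alarms propagate upwards, and every entry containing one alarm contains both.
So $\varphi$ is refutable iff some valuation gives an alarm to one of its
subformulas.

\begin{lem}\label{prem}
$\Gamma\nvdash_{\M_B}\varphi$ iff $\varphi\notin\Gamma$ and $\varphi$ is
refutable.
\end{lem}
\begin{proof}
The condition is clearly necessary. Conversely, let $v[\varphi]=\fv$, and
change $\fv$ to $\av$ at every formula other than $\varphi$. The tables do
not distinguish the two alarms, either as arguments or as results. So we get
a valuation, under which $\varphi$ is the only undesignated formula.
\end{proof}

\begin{lem}\label{incorrect}
Every formula which is not correct is refutable.
\end{lem}
\begin{proof}
If the formula contains a variable, give this variable an alarm. Otherwise
let $\psi$ be a subformula which is not an instance of any pattern. Choose
different tags for the different formulas occurring in $\psi$ at depth at
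most $4$. There are at most $K$ of them. Define a valuation bottom-up, using
the chosen tag whenever the entry is not $\{\av,\fv\}$. Suppose that no
proper subformula of $\psi$ gets an alarm. Then the tree formed at $\psi$ is
the top of $\psi$, and in it equal tags mean equal subformulas. Hence it
matches no pattern, and $\psi$ gets an alarm.
\end{proof}

For $u=\lw\st w\#^j$, call $\tup{u,h}$ {\em sufficient} if $G$ halts on $w$
within $|h|$ steps, without leaving the cells which initially hold
$\st w\#^j$. By obliviousness this does not depend on the second track, and
so it is decidable in polynomial time.

\begin{lem}\label{correct}
A correct formula is refutable iff it is $\mathit{Tab}[u,h]$ for some
$u=\lw\st w\#^j$ and $h$, such that $\tup{u,h}$ is sufficient and $w\in A$.
\end{lem}
\begin{proof}
Let $\varphi$ be correct, and let $v$ give an alarm to a subformula of
$\varphi$. Take a minimal such subformula $\psi$. Equal subformulas of $\psi$
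have equal values, and so equal tags. Hence the tree formed at $\psi$ matches
the pattern of which $\psi$ is an instance. The alarm must therefore come
from the rule for $\mathsf t$. In a correct formula, $\mathsf t$ occurs only
at the root or as the last argument of $\mathsf t$. So
$\varphi=\mathit{Tab}[u,h]$, and $\psi=\mathit{Tab}[u,h']$ for a suffix $h'$
of $h$.

No local status in $\psi$ is $\mathit{bad}$, and one is $\mathit{acc}$. Thus
the labels of the cells of $\st w\#^j$ at time $0$ form an initial
configuration. Up to time $|h'|$ they evolve according to $F$, between two
cells which always hold $\square$. They therefore follow a run of $G$ as long
as its head stays between these two cells. If the head left, no cell would
carry a head from then on. Since the accepting state does appear, $G$ accepts
within $|h'|$ steps without leaving. Hence $w\in A$, and $\tup{u,h}$ is
sufficient.

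Conversely, let $\tup{u,h}$ be sufficient and $w\in A$. Label the cells in
$\mathit{Tab}[u,h]$ according to an accepting run. Then no local status is
$\mathit{bad}$ and one is $\mathit{acc}$, so some subformula
$\mathit{Tab}[u,h']$ gets an alarm.
\end{proof}

We can now give the two reductions. Let $n\geq1$ be the value at $|w|$ of a
polynomial which bounds the running time of $G$. By Lemmas \ref{prem} and
\ref{correct}, $w\in B$ iff
$\emptyset\vdash_{\M_B}\mathit{Tab}[\lw\st w\#^n,\#^n]$. This reduces $B$ to
$\Cons(\M_B)$.

In the other direction, Lemmas \ref{prem}--\ref{correct} decide
$\Gamma\vdash_{\M_B}\varphi$ in polynomial time, except when
$\varphi\notin\Gamma$ and $\varphi=\mathit{Tab}[u,h]$ for a sufficient pair
$\tup{u,h}$, with $u=\lw\st w\#^j$. In that case
$\Gamma\vdash_{\M_B}\varphi$ iff $w\in B$, and the reduction outputs $w$.\qed

\end{document}
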